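\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{princ}[thm]{Principle}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\GCH{\textup{\textsf{GCH}}}
\def\EPO{\textup{\textsf{EPO}}}
\def\Tot{\textup{\textsf{Tot}}}
\def\Tp{\operatorname{Tp}}
\def\Sec{\operatorname{Sec}}
\def\supp{\operatorname{supp}}
\def\ran{\operatorname{ran}}
\def\cf{\operatorname{cf}}
\def\Add{\operatorname{Add}}
\def\Col{\operatorname{Col}}
\def\res{{\upharpoonright}}

\begin{document}
\title[The extended plus-one hypothesis]{The extended plus-one hypothesis is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

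\begin{abstract}
The \emph{extended $k$-section} of a functional consists of those sets of objects of type $k-1$ that are computable, in the sense of Kleene's S1-S9, from the functional and a parameter of type $k-1$. The \emph{extended plus-one hypothesis} states that every normal functional of type above $k+1$ has the same extended $k$-section as some normal functional of type $k+1$. Sacks derived this statement from the Generalised Continuum Hypothesis ($\GCH$) in 1977, and Slaman showed in 1983 that it is consistent with a singular continuum. We show that it is \emph{independent} of $\ZFC$ for each $k\geq 2$, assuming only that $\ZFC$ is consistent. For $k=2$, a counterexample of type $4$ appears once more than $2^{\aleph_{2}}$ Cohen reals are added to any model of $\ZFC$. The hypothesis can also fail when $2^{\aleph_{0}}=\aleph_{2}$ is the only violation of $\GCH$, and it can fail for all $k\geq 2$ at once.
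\end{abstract}

\maketitle

\section{Introduction}
Three conventions are in force throughout. Functionals are total and belong to the \emph{full} type structure over $\N$, the word `computable' refers to Kleene's schemes S1-S9, and every consistency statement is relative to the consistency of $\ZFC$ alone.

\subsection{Short summary}
A normal functional of type $4$ can quantify over all sets of reals, which no functional of type $3$ can do. One may ask whether this difference shows in the collection of sets of reals that the functional computes. Sacks' \emph{plus-one theorem} says that it does not. If real parameters are allowed in the computations, as is customary in descriptive set theory, the corresponding statement is the \emph{extended plus-one hypothesis}. Sacks proved the latter from $\GCH$.

\smallskip

We show that some assumption beyond $\ZFC$ is needed. In a suitable Cohen extension, there is a normal functional of type $4$ whose computable sets of reals, with real parameters, are not those of any normal functional of type $3$. The same happens at all higher types.

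\subsection{Overview}
Section \ref{back} states the problem and what is known about it. Section \ref{results} contains our results and the idea of the proof.

\subsubsection{Does a section reveal its type?}\label{back}
Put $\Tp(0)=\N$ and $\Tp(j+1)=\N^{\Tp(j)}$. Kleene's quantifier $\exists^{n+2}$ is the functional of type $n+2$ that decides whether a given $Y\in \Tp(n+1)$ has a zero. A functional of type $n+2$ is \emph{normal} if it computes $\exists^{n+2}$.

\begin{defi}
Let $k\geq 1$. The \emph{$k$-section} of a functional $\Phi$ is the collection of subsets of $\Tp(k-1)$ that are computable in $\Phi$. The \emph{extended $k$-section} $\Sec_{k}(\Phi)$ is the collection of subsets of $\Tp(k-1)$ that are computable in $\Phi$ and some $a\in\Tp(k-1)$.
\end{defi}

By the plus-one theorem (\cite{sacks74, sacks77}), the $k$-section of a normal functional of type above $k+1$ is the $k$-section of a normal functional of type $k+1$. The version with parameters is as follows.

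\begin{princ}[$\EPO_{k}$]
For every normal $H$ of type above $k+1$, there is a normal $F$ of type $k+1$ such that $\Sec_{k}(F)=\Sec_{k}(H)$.
\end{princ}

Parameters make no difference for $k=1$, so $\EPO_{1}$ is a theorem of $\ZFC$. For $k\geq 2$, extended sections are uncountable, and the following results are known.
\begin{itemize}
\item Sacks proves $\EPO_{k}$ from $\GCH$ in \cite{sacks77}; see also \cite[Ch.~XII]{sacksbook}.
\item Griffor and Normann obtain further positive results in \cite{GN}, using a suitably computable well-ordering of regular length in place of $\GCH$.
\item Slaman shows in \cite{slaman} that the hypothesis is consistent with the continuum being singular.
\end{itemize}
In the negative direction, Harrington observed that $\EPO_{2}$ is false under the Axiom of Determinacy (see \cite{slaman}). That axiom contradicts the Axiom of Choice, however. As far as we know, it has remained open whether $\ZFC$ proves $\EPO_{k}$, for any $k\geq 2$.

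\subsubsection{Computations with and without gaps}\label{results}
Let us say that $\EPO_{k}$ \emph{fails at every type} if, for each $n\geq k$, there is a normal $H$ of type $n+2$ such that $\Sec_{k}(F)\neq\Sec_{k}(H)$ for all normal $F$ of type $k+1$. Our main result is the following.

\begin{thm}\label{main}~
\begin{enumerate}
\item[(a)] Let $V$ be any model of $\ZFC$ and let $\lambda>2^{\aleph_{2}}$ be a cardinal of $V$. After adding $\lambda$ Cohen reals to $V$, $\EPO_{2}$ fails at every type.
\item[(b)] Let $k\geq 2$. Every model of $\ZFC+\GCH$ has a forcing extension in which $\EPO_{k}$ fails at every type, $2^{\aleph_{k-2}}=\aleph_{k}$, and $\GCH$ holds at all other infinite cardinals.
\item[(c)] Every model of $\ZFC$ has a forcing extension in which, for all $k\geq 2$ simultaneously, $\EPO_{k}$ fails at every type.
\end{enumerate}
\end{thm}

Together with Sacks' theorem, this settles the status of the hypothesis.

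\begin{cor}
For each $k\geq 2$, $\EPO_{k}$ is independent of $\ZFC$.
\end{cor}

By item (b), a single violation of $\GCH$, by the least possible amount, is enough. By item (a), applied over a model of $\GCH$ with $\lambda=\aleph_{\omega_{1}}$, the hypothesis can also fail with a singular continuum, in contrast to Slaman's model.

\smallskip

We sketch the proof for $k=2$. It rests on a difference between types $3$ and $4$ that concerns the lengths of computations with \emph{real} arguments.
\begin{itemize}
\item[(I)] At type $4$ these lengths have gaps, since subcomputations may take sets of reals as arguments. This permits a form of unbounded search: a real $x$ can wait for a stage at which the oracle releases information addressed to $x$.
\item[(II)] At type $3$ there are no gaps. If the computations continue past a stage $\theta$, then some computation with real arguments has length exactly $\theta$.
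\end{itemize}
We divide the Cohen reals into classes indexed by ordinals. Using (I), we build a functional $H$ that releases the first $\kappa$ classes one at a time, where $\kappa$ is a closure ordinal of cofinality $\aleph_{2}$. Every set in $\Sec_{2}(H)$ depends on boundedly many classes and treats the remaining Cohen reals, with countably many exceptions, as interchangeable. If $F$ has type $3$ and the same extended section, we use this symmetry to find a stage of cofinality $\aleph_{1}$ at which the computations of $F$ have a gap, contradicting (II).

\smallskip

Section \ref{prelim} collects the background. Item (I) is made precise in Section \ref{release}, the symmetry arguments are in Section \ref{symm}, and Theorem \ref{main} is proved in Section \ref{failure}.

\section{Preliminaries}\label{prelim}
We recall the facts about normal functionals that we need in Section \ref{HCT}, and we fix our forcing extensions in Section \ref{cohen}. From now on $k\geq 2$ is fixed. We write $I$ for $\Tp(k-1)$, call its elements \emph{points}, and drop the subscript from $\Sec_{k}$. For $k=2$, points are reals.

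\subsection{Higher-order computability theory}\label{HCT}
The schemes S1-S9 may be found in \cite{kleene} or \cite{LN}. As usual, finite lists of objects of type at most $j$ are coded primitive recursively by elements of $\Tp(j)$.

\smallskip

First of all, let $\Phi$ have type $n+2$ with $n\geq 1$. A \emph{computation} is a tuple $c=(e,\vec{a})$, where $e\in\N$ and $\vec{a}$ is a list of objects of type at most $n$. It \emph{converges} relative to $\Phi$ if $\{e\}(\Phi,\vec{a})$ is defined. Its \emph{length} $|c|_{\Phi}$ is then the least ordinal above the lengths of its immediate subcomputations, which are again computations in this sense. Otherwise $|c|_{\Phi}=\infty$. A computation whose arguments have type at most $k-1$ is identified with the point that codes it, and points that code no computation count as divergent.

\begin{rem}\label{local}
We use two features of the schemes. The computations of length less than $\sigma$, with their values, determine which computations have length exactly $\sigma$, by a definition that does not mention $\Phi$. They also determine the values of the latter, except for applications of $\Phi$ by S8. Such an application has value $\Phi(Y)$, where $Y=\lambda v^{n}.\{e\}(\Phi,v,\vec{a})$ and all $(e,v,\vec{a})$ have length less than $\sigma$.
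\end{rem}

Secondly, we need the classical selection theorems. Items (a) and (b) below are stage comparison and Gandy selection, with their standard consequences (\cite{gandy, mosch, grilliot}). Item (c) is Grilliot selection, stated in \cite{grilliot} and proved by Harrington and MacQueen in \cite{HM}. Book treatments are \cite{moldestad} and \cite{sacksbook}. A relation is \emph{semi-computable} if it is the domain of a partial computable function.

\begin{thm}\label{select}
Let $\Phi$ be normal of type $n+2$, where $n\geq 1$. The following hold relative to $\Phi$, for arguments of type at most $n$.
\begin{enumerate}
\item[(a)] There is a partial computable function that decides whether $|c|_{\Phi}\leq |d|_{\Phi}$, provided at least one of $c,d$ converges. In particular, the relation $|c|_{\Phi}<|d|_{\Phi}$ is semi-computable.
\item[(b)] The semi-computable relations are closed under $\wedge$, $\vee$, and universal quantification over $\Tp(j)$ for $j\leq n$. Given semi-computable $B_{1},B_{2}$, there is a partial computable function that returns some $i$ with $B_{i}(\vec{a})$ whenever there is one.
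\item[(c)] The semi-computable relations are closed under existential quantification over $\Tp(j)$ for $j\leq n-1$.
\end{enumerate}
\end{thm}

Thirdly, suppose that $F$ is normal of type $k+1$, so that \emph{all} computations are points. Let $C\subseteq I$ be the set of convergent computations and let $\Lambda$ be the set of their lengths. Since lengths are the ranks in a well-founded relation on $C$, the set $\Lambda$ is an ordinal. This is item (II) above. For $\sigma\leq\Lambda$, we record the computations below stage $\sigma$ in the set
\[
R_{\sigma}=\{\langle c,d,m\rangle\in I : |c|_{F}\leq |d|_{F}<\sigma \text{ and $c$ has value $m$}\}.
\]
These sets increase with $\sigma$, and $R_{\theta}=\bigcup_{\sigma<\theta}R_{\sigma}$ for limit $\theta$. Here and below, `definable' means definable in the language of set theory.

\begin{lemma}\label{records}
For normal $F$ of type $k+1$, the ordinal $\Lambda$ is a limit and the following hold.
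\begin{enumerate}
\item[(a)] $R_{\sigma}\in\Sec(F)$ for all $\sigma<\Lambda$.
\item[(b)] The sets $R_{\tau}$ for $\tau\leq\sigma$, the length function on $\{c:|c|_{F}<\sigma\}$, and the set $\{c:|c|_{F}=\sigma\}$ are definable from $R_{\sigma}$ and ordinals.
\item[(c)] If $X\in\Sec(F)$ and $X\subseteq C$, there is $\sigma<\Lambda$ with $|c|_{F}<\sigma$ for all $c\in X$.
\item[(d)] Every $X\in\Sec(F)$ is definable from a point and $R_{\sigma}$ for some $\sigma<\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use stage comparison with a computation of length $\sigma$ as a parameter. Item (b) follows from Remark \ref{local} and the fact that length is the rank function of the prewellordering coded in $R_{\sigma}$.

If (c) fails for $X$, then $C=\{c:(\exists d\in X)(|c|_{F}\leq|d|_{F})\}$. Stage comparison and $\exists^{k+1}$ then give $C\in\Sec(F)$, which the usual diagonal argument excludes. Applied to singletons, (c) shows that $\Lambda$ is a limit.

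For (d), let $\lambda x.\{e\}(F,a,x)$ be the characteristic function of $X$, and apply (c) to the set of all computations $(e,a,x)$ with $x\in I$.
\end{proof}

\subsection{Cohen extensions}\label{cohen}
We assume the basic theory of forcing, as in \cite{jech}. A forcing is \emph{$\nu$-closed} if descending sequences of length less than $\nu$ have lower bounds. Let $V$ be a model of $\ZFC$ in which
\begin{equation}\label{cardinals}
\mu=|\Tp(k-2)|,\qquad \mu^{<\mu}=\mu,\qquad \nu=\mu^{++},\qquad \rho=2^{\nu},\qquad \lambda\geq\rho^{+},
\end{equation}
where $\lambda$ is a cardinal. For $k=2$ we have $\mu=\aleph_{0}$, and $\mu^{<\mu}=\mu$ is automatic. The symbols $\rho$ and $\rho^{+}$ always denote the ordinals computed in $V$.

\smallskip

First of all, fix in $V$ a set $J$ partitioned into sets $J_{\alpha}$ of size $\mu^{+}$, for $\alpha<\rho^{+}$, and a set $J_{\infty}$ of size $\lambda$. Put $J_{<\alpha}=\bigcup_{\beta<\alpha}J_{\beta}$. Let $\PP\cong\Add(\mu,\lambda)$ consist of the partial functions from $J\times\mu$ to $2$ of size less than $\mu$, and let $G$ be $\PP$-generic over $V$. The \emph{support} $\supp(p)$ of $p\in \PP$ is the set of indices in $J$ that it mentions. For $s\subseteq J$, the restrictions $p\res s$ and $G\res s$ have their obvious meaning.

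The forcing $\PP$ is $\mu$-closed and has the $\mu^{+}$-chain condition. Hence it preserves cofinalities and does not change $\Tp(k-2)$. Moreover, a subset of $V$ of size at most $\xi$ in $V[G]$, where $\xi\geq\mu$, is covered by a set of size at most $\xi$ in $V$. We call $s\subseteq J$ \emph{small} if $s\in V$ and $|s|\leq\mu$.

\smallskip

Secondly, a \emph{point name} is a nice $\PP$-name for a subset of $\Tp(k-2)\times\N$ that is forced to be a point. Its support is the union of the supports of the conditions occurring in it, and is small. Every point of $V[G]$ has a point name. A bijection in $V$ between $\mu$ and $\Tp(k-2)$ turns the Cohen subset of $\mu$ with index $i\in J$ into a point $g_{i}$. For an injection $j:\mu\to J$ in $V$, let $w_{j}$ be the point that codes $\langle g_{j(\xi)}:\xi<\mu\rangle$ by means of a fixed pairing function in $V$. The $g_{i}$ are pairwise distinct, and hence so are the $w_{j}$.

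\smallskip

Finally, let $\QQ\in V[G]$ be a forcing that is $\nu$-closed, weakly homogeneous, and definable in $V[G]$ from parameters in $V$. The trivial forcing is allowed. Let $W$ be a $\QQ$-generic extension of $V[G]$. Then $W$ and $V[G]$ have the same points, and $\mu^{+}$ and $\nu$ remain regular in $W$.

\section{Releasing sets one at a time}\label{release}
\subsection{Introduction and basic results}
This section takes place in $\ZFC$ and involves no forcing. A \emph{schedule} is a sequence $S=\langle (T_{\alpha},A_{\alpha}):\alpha<\zeta\rangle$ of pairs of subsets of $I$, where the $T_{\alpha}$ are non-empty and pairwise disjoint. We want a functional that hands $A_{\alpha}$ to the members of $T_{\alpha}$, and does so too late to disturb the computations that converged before.

\begin{thm}\label{Hthm}
Let $n\geq k$. There is an assignment $S\mapsto H_{S}$, definable without parameters, of normal functionals of type $n+2$ to schedules, with the following properties for every schedule $S$ of length $\zeta$.
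\begin{enumerate}
\item[(a)] If $\eta\leq\zeta$ and $c\in I$ converges relative to $H_{S\res\eta}$, then $c$ converges relative to $H_{S}$ with the same value.
\item[(b)] For $\alpha<\zeta$, the set $A_{\alpha}$ is computable in $H_{S}$ and any $x\in T_{\alpha}$.
\end{enumerate}
\end{thm}

We define $H_{S}$ and prove (a) here, leaving (b) to Section \ref{search}.

\smallskip

For $i\in\{0,1\}$ and $u\in\Tp(n)$, let $u^{(i)}=\lambda v.(2u(v)+i)$. For $Y\in\Tp(n+1)$, let $Y_{i}=\lambda u.Y(u^{(i)})$. Any two objects of type $n+1$ are the components $Y_{0},Y_{1}$ of some $Y$ that is primitive recursive in them. We call $Y$ a \emph{query for $(K,x,y)$}, where $K\in\Tp(n+1)$ and $x,y\in I$, if $Y_{0}=K$ and $Y_{1}$ takes the value $1$ at the code of $(x,y)$ in $\Tp(n)$ and the value $0$ elsewhere.

The component $K$ serves as a key that short computations cannot produce. For $\Phi$ of type $n+2$ and an ordinal $\delta$, define $K^{\Phi}_{\delta}\in\Tp(n+1)$ as follows. If $u$ codes $(e,\vec{a})$, and $(e,u^{(0)},\vec{a})$ converges relative to $\Phi$ with length less than $\delta$ and value $m$, then $K^{\Phi}_{\delta}(u)=m+1$. Otherwise $K^{\Phi}_{\delta}(u)=0$.

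\begin{lemma}\label{key}
Let $Y=\lambda v^{n}.\{e\}(\Phi,v,\vec{a})$, where $|(e,v,\vec{a})|_{\Phi}<\delta$ for all $v$. Then $Y_{0}\neq K^{\Phi}_{\delta}$.
\end{lemma}
\begin{proof}
If $u$ codes $(e,\vec{a})$, then $K^{\Phi}_{\delta}(u)=Y_{0}(u)+1$.
\end{proof}

Given a schedule $S$ of length $\zeta$, we define $H_{\eta}$, $C_{\eta}$, $\delta_{\eta}$ and $K_{\eta}$ by recursion on $\eta\leq\zeta$. The value $H_{\eta}(Y)$ is given by three clauses.
\begin{itemize}
\item If $Y_{1}$ is identically zero, then $H_{\eta}(Y)=\exists^{n+2}(Y_{0})$.
\item If $Y$ is a query for $(K_{\alpha},x,y)$ with $\alpha<\eta$ and $x\in T_{\alpha}$, then $H_{\eta}(Y)=1$ if $y\in A_{\alpha}$, and $H_{\eta}(Y)=2$ if $y\notin A_{\alpha}$.
\item In all other cases, $H_{\eta}(Y)=0$.
\end{itemize}
The second clause is unambiguous because $x$ determines $\alpha$, and the first makes $H_{\eta}$ normal. We then put
\[
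C_{\eta}=\{c\in I:|c|_{H_{\eta}}<\infty\},\qquad \delta_{\eta}=\sup\{|c|_{H_{\eta}}+1:c\in C_{\eta}\},\qquad K_{\eta}=K^{H_{\eta}}_{\delta_{\eta}}.
\]
Finally, $H_{S}=H_{\zeta}$. Note that $H_{\eta}=H_{S\res\eta}$. Item (a) of Theorem \ref{Hthm} is contained in the next lemma, which concerns computations with arguments of any type up to $n$.

\begin{lemma}\label{stable}
If $\eta\leq\xi\leq\zeta$, then $H_{\eta}$ and $H_{\xi}$ have the same computations of length less than $\delta_{\eta}$, with the same lengths and values. Consequently, $\delta_{\eta}\leq\delta_{\xi}$.
\end{lemma}
\begin{proof}
We use induction on $\xi$. Fix $\eta<\xi$ and $\sigma<\delta_{\eta}$, and assume as a side induction hypothesis that $H_{\eta}$ and $H_{\xi}$ agree on computations of length less than $\sigma$. By Remark \ref{local}, they have the same computations of length $\sigma$. The values can differ only if $H_{\eta}(Y)\neq H_{\xi}(Y)$ for some $Y=\lambda v.\{e\}(H_{\eta},v,\vec{a})$ such that all $(e,v,\vec{a})$ have length less than $\sigma$. In that case $Y_{0}=K_{\alpha}$ for some $\alpha$ with $\eta\leq\alpha<\xi$.

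By the main induction hypothesis, $\sigma<\delta_{\eta}\leq\delta_{\alpha}$, and the computations $(e,v,\vec{a})$ have the same lengths and values relative to $H_{\alpha}$. Lemma \ref{key} now gives $Y_{0}\neq K_{\alpha}$, a contradiction.
\end{proof}

\subsection{Searching for a key}\label{search}
We now show that $x\in T_{\alpha}$ can find the key $K_{\alpha}$. The argument adapts the proof of Harrington's \emph{further reflection} theorem (\cite{harrington}; see also \cite{moldestad}). We examine all guesses at the order in which the points converge, and use Grilliot selection to discard the wrong ones.

\begin{proof}[Proof of Theorem \ref{Hthm}\textup{(b)}]
All lengths and computability notions in this proof are relative to $H=H_{S}$. By Lemma \ref{stable}, for $\alpha<\zeta$ we have
\begin{equation}\label{segment}
C_{\alpha}=\{c\in I:|c|<\delta_{\alpha}\},\qquad \delta_{\alpha}=\sup\{|c|+1:c\in C_{\alpha}\},\qquad K_{\alpha}=K^{H}_{\delta_{\alpha}}.
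\end{equation}
Let $\preceq$ range over the prewellorderings of $I$. These are coded by objects of type $k\leq n$, and $\exists^{n+2}$ decides whether an object is such a code. Call $\preceq$ \emph{refuted} if
\[
(\exists c,d\in I)\big(|c|<|d|\ \wedge\ d\preceq c\big).
\]
This is semi-computable by items (a) and (c) of Theorem \ref{select}, since $k-1\leq n-1$.

Suppose that $d\in I$ and that every $c\prec d$ converges. Put $\delta=\sup\{|c|+1:c\prec d\}$. For an arbitrary computation $b$, we have $|b|<\delta$ if and only if $(\exists c\prec d)(|b|\leq|c|)$. Stage comparison and normality decide this condition. Thus $K^{H}_{\delta}$ is computable, uniformly in $\preceq$ and $d$. It follows that there is a partial computable function $f$ such that, for all such $\preceq$ and $d$, the number $f(\preceq,d,x,y)$ is the value of $H$ at a query for $(K^{H}_{\delta},x,y)$.

For $i\in\{1,2\}$, let $B_{i}(x,y)$ be the following relation:
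\[
(\forall {\preceq})\Big[{\preceq}\text{ is refuted}\ \vee\ (\exists d\in I)\big((\forall c\prec d)(|c|<\infty)\wedge f(\preceq,d,x,y)=i\big)\Big].
\]
Both relations are semi-computable by Theorem \ref{select}. Fix $x\in T_{\alpha}$ and $y\in I$. Let $i_{0}=1$ if $y\in A_{\alpha}$, and $i_{0}=2$ otherwise. We claim that $B_{i}(x,y)$ holds exactly for $i=i_{0}$.

Let $\preceq$ be unrefuted. By \eqref{segment}, every member of $C_{\alpha}$ lies strictly $\preceq$-below every non-member. Since $C_{\alpha}\neq I$, there is a $\preceq$-least $d\notin C_{\alpha}$, and then $\{c:c\prec d\}=C_{\alpha}$. By \eqref{segment} again, $f(\preceq,d,x,y)$ is the value of $H$ at a query for $(K_{\alpha},x,y)$, namely $i_{0}$. Hence $B_{i_{0}}(x,y)$ holds.

Conversely, assume $B_{i}(x,y)$. The prewellordering given by $|c|\leq|d|$ is unrefuted, so $H$ takes the value $i$ at a query for some $(K,x,y)$. As $x\in T_{\alpha}$, the only possible values at such a query are $0$ and $i_{0}$. This proves the claim, and Theorem \ref{select}(b) now computes $i_{0}$ from $x$ and $y$.
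\end{proof}

\section{Symmetric sets in Cohen extensions}\label{symm}
\subsection{Introduction and basic results}
We return to the models $V\subseteq V[G]\subseteq W$ of Section \ref{cohen}. We need to express that a set distinguishes only the first $\alpha$ classes of Cohen sets, together with a few individual ones. We use permutations of names for this purpose, as in the theory of symmetric extensions (\cite{jech}).

\smallskip

For $\alpha<\rho^{+}$, the \emph{$\alpha$-blocks} are the sets $J_{\beta}$ for $\beta<\alpha$ and the set $J\setminus J_{<\alpha}$. Let $\Pi_{\alpha}$ be the group of permutations of $J$ in $V$ that map each $\alpha$-block onto itself. For small $s$, let $\Pi_{\alpha}(s)$ be the subgroup fixing $s$ pointwise. All blocks have size greater than $\mu$. Hence any injection in $V$ from a small set into $J$ that keeps each index in its $\alpha$-block extends to a member of $\Pi_{\alpha}$.

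Permutations act on conditions and names as usual, and $p\Vdash\varphi(\dot{X})$ is equivalent to $\pi p\Vdash\varphi(\pi\dot{X})$.

\begin{defi}
Let $\alpha<\rho^{+}$ and let $s$ be small. A $\PP$-name $\dot{X}$ is an \emph{$(\alpha,s)$-name} if $\Vdash\pi\dot{X}=\dot{X}$ for all $\pi\in\Pi_{\alpha}(s)$. A set $X\in V[G]$ is \emph{$(\alpha,s)$-symmetric} if it is the value of an $(\alpha,s)$-name.
\end{defi}

Symmetry persists when $\alpha$ or $s$ is increased, and all members of $V[G\res s]$ are $(0,s)$-symmetric. Another basic example is the \emph{orbit}
\[
O_{\alpha,s}(\dot{x},p)=\{(\pi\dot{x})^{G}:\pi\in\Pi_{\alpha}(s)\wedge\pi p\in G\}
\]
of a point name $\dot{x}$ and a condition $p$. It has the $(\alpha,s)$-name $\{(\pi\dot{x},\pi p):\pi\in\Pi_{\alpha}(s)\}$. The function $O_{\alpha,s}$, whose domain is in $V$, is therefore $(\alpha,s)$-symmetric as well.

\begin{lemma}\label{basic}
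Let $\alpha<\rho^{+}$ and let $s$ be small.
\begin{enumerate}
\item[(a)] If $p$ forces a statement about $(\alpha,s)$-names, then so does $p\res s$.
\item[(b)] Let $p\in G$ and let $v\supseteq\supp(p)$ be small. Let $U\subseteq J$ be in $V$, and assume that $U\setminus s$ has at least $\mu$ elements in each $\alpha$-block that meets $v\setminus s$. Then there is $\pi\in\Pi_{\alpha}(s)$ with $\pi[v\setminus s]\subseteq U$ and $\pi p\in G$.
\item[(c)] If $X\in W$ is a subset of $V[G]$ and is definable in $W$ from $(\alpha,s)$-symmetric parameters, then $X$ is in $V[G]$ and is $(\alpha,s)$-symmetric.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $q\leq p\res s$. Some $\pi\in\Pi_{\alpha}(s)$ moves $\supp(p)\setminus s$ off $\supp(q)$. Then $\pi p$ forces the statement and is compatible with $q$, so $q$ cannot force its negation.

For (b), let $q\leq p$. As $|\supp(q)|<\mu$, some $\pi\in\Pi_{\alpha}(s)$ maps $v\setminus s$ into $U\setminus\supp(q)$, and then $\pi p$ is compatible with $q$. Hence the conditions that extend $\pi p$ for a suitable $\pi$ are dense below $p$.

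For (c), weak homogeneity shows that $X$ consists of those elements of $V[G]$ which the trivial condition of $\QQ$ forces to satisfy the definition. Since $\QQ$ is definable from parameters in $V$, the set $X$ is definable in $V[G]$ from $(\alpha,s)$-symmetric parameters. Choose $(\alpha,s)$-names for them. Any name that is forced to denote the set so defined, or $\emptyset$ if there is none, is an $(\alpha,s)$-name for $X$.
\end{proof}

The next lemma is a version of the familiar fact that supports can be intersected.

\begin{lemma}\label{intersect}
If $X\subseteq I$ is both $(\alpha,s_{0})$-symmetric and $(\alpha,s_{1})$-symmetric, then it is $(\alpha,s_{0}\cap s_{1})$-symmetric.
\end{lemma}
\begin{proof}
Put $r=s_{0}\cap s_{1}$. Let $\dot{X}_{i}$ be an $(\alpha,s_{i})$-name for $X$, and let $p\in G$ force $\dot{X}_{0}=\dot{X}_{1}$. By Lemma \ref{basic}(a), we may assume that $p=p_{0}\cup p_{1}$ with $p_{i}=p\res s_{i}$. It suffices to prove
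\begin{equation}\label{samevalue}
(\pi\dot{X}_{0})^{G}=X\quad\text{whenever $\pi\in\Pi_{\alpha}(r)$ and $\pi p_{0}\in G$.}
\end{equation}
Indeed, $X$ is then the union of the sets $(\pi\dot{X}_{0})^{G}$ over all such $\pi$, and the canonical name for this union is an $(\alpha,r)$-name.

Fix $\pi$ as in \eqref{samevalue}. By Lemma \ref{basic}(b), there is $\psi\in\Pi_{\alpha}(r)$ with $\psi p_{1}\in G$ such that $\psi[s_{1}\setminus r]$ is disjoint from $s_{0}\cup\pi[s_{0}]$. Let $\pi'$ be either $\pi$ or the identity. The map $(\pi'\res s_{0})\cup(\psi\res s_{1})$ is an injection that respects the $\alpha$-blocks, so it extends to some $\tau\in\Pi_{\alpha}$. Now $\tau p=\pi'p_{0}\cup\psi p_{1}$ is in $G$, whence
\[
(\pi'\dot{X}_{0})^{G}=(\tau\dot{X}_{0})^{G}=(\tau\dot{X}_{1})^{G}=(\psi\dot{X}_{1})^{G}.
\]
The right-hand side is the same for both choices of $\pi'$, which gives \eqref{samevalue}.
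\end{proof}

\subsection{Long unions of symmetric sets}
A competing functional $F\in W$ is arbitrary, and at first we only know that each $R_{\sigma}$ with $\sigma<\Lambda$ is symmetric. To pass to unions, we use an approximation property in the sense of Hamkins (\cite{hamkins}). Arguments of this kind go back to Mitchell (\cite{mitchell}), and a general form is given by Usuba (\cite{usuba}). We include a proof of the case we need.

\begin{lemma}\label{approx}
Let $s$ be small, let $B\in V$, and let $Z\in W$ be a subset of $B$. If $Z\cap z\in V[G\res s]$ for all $z\in V$ of size at most $\mu$, then $Z\in V[G\res s]$.
\end{lemma}
\begin{proof}
We first show that $Z\in V[G]$. If not, work in $V[G]$, and let $q\in\QQ$ force that $\dot{Z}$ satisfies the hypothesis and is not in $V[G]$. Using the closure of $\QQ$, choose conditions $q_{t}\leq q$ and elements $b_{t}\in B$ for $t\in 2^{<\mu}$, such that the $q_{t}$ decrease along branches and
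\[
q_{t*0}\Vdash b_{t}\notin\dot{Z},\qquad q_{t*1}\Vdash b_{t}\in\dot{Z}.
\]
The tree $2^{<\mu}$ is in $V$ and has size $\mu$. Hence the map $t\mapsto b_{t}$ lies in $V[G\res s']$ for some small $s'\supseteq s$, and its range is covered by some $z\in V$ of size at most $\mu$. Take $i\in J\setminus s'$ and view $g_{i}$ as an element of $2^{\mu}$. The conditions $q_{g_{i}\res\xi}$ for $\xi<\mu$ have a lower bound. Extend it to a condition forcing $\dot{Z}\cap z=y$ for some $y\in V[G\res s]$. Then
\[
g_{i}(\xi)=1\ \leftrightarrow\ b_{g_{i}\res\xi}\in y\qquad(\xi<\mu).
\]
This recursion defines $g_{i}$ in $V[G\res s']$, which is impossible.

\smallskip

Now work in $V'=V[G\res s]$, over which $V[G]$ is generic for the part of $\PP$ supported in $J\setminus s$. Suppose that $p$ forces that $\dot{Z}$ satisfies the hypothesis and is not in $V'$. Let $N$ be an elementary submodel of a sufficiently large $H(\chi)$, containing $p$, $\dot{Z}$, $B$ and the forcing, such that $\mu\subseteq N$, $|N|=\mu$, and $N$ is closed under sequences of length less than $\mu$. The set $N\cap B$ is covered by a set of size $\mu$ in $V$. Thus some $p'\leq p$ forces $\dot{Z}\cap N=y$ for some $y\in V'$.

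The condition $p'\cap N$ belongs to $N$ and extends $p$, so it does not decide $\dot{Z}$. By elementarity, there are $b\in N\cap B$ and two extensions of $p'\cap N$ in $N$ that decide `$b\in\dot{Z}$' in opposite ways. Both are subsets of $N$ and are therefore compatible with $p'$. This contradicts the choice of $p'$.
\end{proof}

\begin{lemma}\label{unions}
In $W$, let $\langle X_{\sigma}:\sigma<\theta\rangle$ be an increasing sequence of $(\alpha,s)$-symmetric subsets of $I$, where $\cf(\theta)>\mu$. Then $\bigcup_{\sigma<\theta}X_{\sigma}$ is $(\alpha,s)$-symmetric.
\end{lemma}
\begin{proof}
For $(\alpha,s)$-symmetric $X\subseteq I$, let $X^{*}$ be the set of pairs $(\dot{x},p)$ such that $O_{\alpha,s}(\dot{x},p)\subseteq X$. Let $\dot{X}$ be an $(\alpha,s)$-name for $X$. By Lemma \ref{basic}(a), such an inclusion holds if and only if it is forced by a condition in $G\res s$. Hence $X^{*}\in V[G\res s]$. Moreover, $X$ is the union of the orbits of the pairs in $X^{*}$: if $p\in G$ forces $\dot{x}\in\dot{X}$, then $\dot{x}^{G}\in O_{\alpha,s}(\dot{x},p)\subseteq X$.

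The sets $X_{\sigma}^{*}$ increase with $\sigma$. Let $Z$ be their union. For $z\in V$ of size at most $\mu$, there is $\sigma<\theta$ with $Z\cap z=X^{*}_{\sigma}\cap z$. Lemma \ref{approx} therefore yields $Z\in V[G\res s]$. Finally, $\bigcup_{\sigma<\theta}X_{\sigma}$ is the union of the orbits of the pairs in $Z$, so it is definable from $Z$ and $O_{\alpha,s}$. Lemma \ref{basic}(c) completes the proof.
\end{proof}

\section{The failure of the extended plus-one hypothesis}\label{failure}
\subsection{Introduction}
All three parts of Theorem \ref{main} will follow from the next result.

\begin{thm}\label{general}
In any model $W$ as in Section \ref{cohen}, $\EPO_{k}$ fails at every type.
\end{thm}

Fix $n\geq k$. We construct the counterexample of type $n+2$ in Section \ref{example} and rule out all normal functionals of type $k+1$ in Section \ref{noF}. Theorem \ref{main} is derived in Section \ref{arith}, and Section \ref{discuss} contains some closing remarks.

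\subsection{The counterexample}\label{example}
First of all, we define a schedule of length $\rho^{+}$. Put $T_{\alpha}=\{g_{i}:i\in J_{\alpha}\}$. The set $A_{\alpha}$ will be universal for certain unions of $\nu$ orbits.

\begin{defi}
Let $\rho\leq\alpha<\rho^{+}$. A \emph{template of level $\alpha$} is a pair $(j,Z)\in V$, where $j:\mu\to J$ is injective and $Z$ is a set of at most $\nu$ pairs $(\dot{x},p)$ of a point name and a condition, all supported in $J_{<\alpha}\cup\ran(j)$. The set that it \emph{describes} is
\[
X_{\alpha}(j,Z)=\bigcup\{O_{\alpha,\ran(j)}(\dot{x},p):(\dot{x},p)\in Z\}.
\]
\end{defi}

For $\alpha<\rho$, put $A_{\alpha}=\emptyset$. Now let $\rho\leq\alpha<\rho^{+}$. In $V$ we have $|J_{<\alpha+1}|=\rho=\rho^{\nu}$. We can therefore list the templates of level $\alpha$ with $\ran(j)\subseteq J_{<\alpha+1}$ as $(j_{\gamma},Z_{\gamma})$ for $\gamma<\rho$. Choose such lists in $V$ for all $\alpha$, and put
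\[
A_{\alpha}=\big\{\langle z,w_{\pi\circ j_{\gamma}},(\pi\dot{x})^{G}\rangle:\gamma<\rho,\ z\in T_{\gamma},\ \pi\in\Pi_{\alpha},\ (\dot{x},p)\in Z_{\gamma},\ \pi p\in G\big\}.
\]
The canonical name for $A_{\alpha}$ is an $(\alpha,\emptyset)$-name. Indeed, $\psi\in\Pi_{\alpha}$ fixes the canonical name for each $T_{\gamma}$ with $\gamma<\rho$, and it turns the term indexed by $\pi$ into the term indexed by $\psi\pi$. Let $S=\langle(T_{\alpha},A_{\alpha}):\alpha<\rho^{+}\rangle$. It follows that the canonical name $\dot{S}_{\eta}$ for $S\res\eta$ is an $(\eta,\emptyset)$-name, for every $\eta<\rho^{+}$.

\begin{lemma}\label{universal}
For every template $(j,Z)$ of level $\alpha$, there is a point $z$ such that $X_{\alpha}(j,Z)=\{x:\langle z,w_{j},x\rangle\in A_{\alpha}\}$.
\end{lemma}
\begin{proof}
Some member of $\Pi_{\alpha}$ maps $\ran(j)$ into $J_{<\alpha+1}$. Hence $(j,Z)=(\psi\circ j_{\gamma},\psi Z_{\gamma})$ for some $\gamma<\rho$ and $\psi\in\Pi_{\alpha}$. Take $z\in T_{\gamma}$, and recall that $z$ determines $\gamma$. For $\pi\in\Pi_{\alpha}$, we have $w_{\pi\circ j_{\gamma}}=w_{j}$ if and only if $\pi\circ j_{\gamma}=j$, that is, if and only if $\pi\psi^{-1}\in\Pi_{\alpha}(\ran(j))$. The claim now follows from the definition of $A_{\alpha}$.
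\end{proof}

Secondly, we choose where to cut off the schedule. For $\eta<\rho^{+}$, $e\in\N$ and a point name $\dot{a}$, let $\Tot(\eta,e,\dot{a})$ be the following statement in the forcing language of $\PP$:
\begin{center}
the trivial condition of $\QQ$ forces that $\{e\}(H_{\dot{S}_{\eta}},\dot{a},x)$ is defined for all $x\in I$.
\end{center}
Its only parameters are $\dot{S}_{\eta}$, $\dot{a}$ and elements of $V$. Thus, for $\pi\in\Pi_{\eta}$,
\begin{equation}\label{tot}
p\Vdash\Tot(\eta,e,\dot{a})\quad\leftrightarrow\quad\pi p\Vdash\Tot(\eta,e,\pi\dot{a}).
\end{equation}
Work in $V$ and fix $u_{*}\subseteq J_{\infty}$ of size $\mu$. For $\alpha<\rho^{+}$, there are at most $\rho$ triples $(e,\dot{a},p)$ with $\dot{a}$ and $p$ supported in $J_{<\alpha}\cup u_{*}$. Hence there is $h(\alpha)<\rho^{+}$ with the following property: for each such triple, if $p\Vdash\Tot(\eta,e,\dot{a})$ for some $\eta<\rho^{+}$, then this holds for some $\eta<h(\alpha)$. Choose an ordinal $\kappa$ with
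\[
\rho<\kappa<\rho^{+},\qquad \cf(\kappa)=\nu,\qquad h(\alpha)<\kappa\ \text{ for all }\alpha<\kappa.
\]
The cofinality of $\kappa$ is also $\nu$ in $V[G]$ and in $W$. Our counterexample is
\[
H=H_{S\res\kappa},\ \text{ as defined in }W.
\]
The next two lemmas bound its extended section from above and from below.

\begin{lemma}\label{upper}
Every $X\in\Sec(H)$ is $(\eta,s)$-symmetric for some $\eta<\kappa$ and small $s$.
\end{lemma}
\begin{proof}
Let $\lambda x.\{e\}(H,a,x)$ be the characteristic function of $X$, and let $\dot{a}$ be a point name for $a$. Since $\QQ$ is weakly homogeneous, some $p\in G$ forces $\Tot(\kappa,e,\dot{a})$. Let $s$ be the union of the supports of $\dot{a}$ and $p$. As $\cf(\kappa)>\mu$, there is $\alpha<\kappa$ with $s\cap J_{<\kappa}\subseteq J_{<\alpha}$. Hence some $\pi\in\Pi_{\kappa}$ maps $s$ into $J_{<\alpha}\cup u_{*}$.

By \eqref{tot}, $\pi p$ forces $\Tot(\kappa,e,\pi\dot{a})$. It therefore forces $\Tot(\eta,e,\pi\dot{a})$ for some $\eta<h(\alpha)<\kappa$. Since $\pi\in\Pi_{\kappa}\subseteq\Pi_{\eta}$, another application of \eqref{tot} shows that $p$ forces $\Tot(\eta,e,\dot{a})$. So $\lambda x.\{e\}(H_{S\res\eta},a,x)$ is total in $W$, and by Theorem \ref{Hthm}(a) it is the characteristic function of $X$. Thus $X$ is definable in $W$ from $S\res\eta$ and $a$, and Lemma \ref{basic}(c) applies.
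\end{proof}

\begin{lemma}\label{lower}
Let $\rho\leq\alpha<\kappa$.
\begin{enumerate}
\item[(a)] Every set described by a template of level $\alpha$ is in $\Sec(H)$.
\item[(b)] The set $T_{\alpha}$ is in $\Sec(H)$, but it is not $(\alpha,s)$-symmetric for any small $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{Hthm}(b) we have $A_{\alpha}\in\Sec(H)$, so (a) follows from Lemma \ref{universal}.

For (b), take $i\in J_{\alpha}$ and an injection $j:\mu\to J_{\infty}$ in $V$. Then $T_{\alpha}$ is described by the template $(j,\{(\dot{g}_{i},\emptyset)\})$ of level $\alpha+1<\kappa$, so it is in $\Sec(H)$. Suppose that $\dot{X}$ is an $(\alpha,s)$-name for $T_{\alpha}$. Take $i\in J_{\alpha}\setminus s$ and $p\in G$ forcing $\dot{g}_{i}\in\dot{X}$. Lemma \ref{basic}(b), with $U=J\setminus J_{\alpha}$, gives $\pi\in\Pi_{\alpha}(s)$ such that $\pi(i)\notin J_{\alpha}$ and $\pi p\in G$. Then $g_{\pi(i)}\in T_{\alpha}$, a contradiction.
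\end{proof}

\subsection{Functionals of type $k+1$}\label{noF}
We now show that no normal functional of type $k+1$ has an extended section between these two bounds.

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that in $W$ there is a normal $F$ of type $k+1$ with $\Sec(F)=\Sec(H)$. Let $C$, $\Lambda$ and $R_{\sigma}$ be as in Lemma \ref{records}. All lengths in this proof are relative to $F$. We shall find $\theta<\Lambda$ that is not the length of any computation.

\medskip

\noindent\emph{Step 1: the cofinality of $\Lambda$ in $W$ is $\nu$.}
For $\sigma<\Lambda$, let $\ell(\sigma)$ be the least $\alpha$ such that $R_{\sigma}$ is $(\alpha,s)$-symmetric for some small $s$. By Lemmas \ref{records}(a) and \ref{upper}, $\ell(\sigma)$ exists and is less than $\kappa$. By Lemmas \ref{records}(b) and \ref{basic}(c), the function $\ell$ is non-decreasing.

If $\rho\leq\alpha<\kappa$, then $T_{\alpha}$ is definable from a point and some $R_{\sigma}$, by Lemmas \ref{lower}(b) and \ref{records}(d). So $T_{\alpha}$ is $(\ell(\sigma),s)$-symmetric for some small $s$, and Lemma \ref{lower}(b) gives $\ell(\sigma)>\alpha$. Hence $\ell$ is unbounded in $\kappa$, and $\cf(\Lambda)=\cf(\kappa)=\nu$.

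\medskip

\noindent\emph{Step 2: there is a single small $s$ such that each $R_{\sigma}$ with $\sigma<\Lambda$ is $(\alpha,s)$-symmetric for some $\alpha<\kappa$.}
Work in $W$, and let $\langle\tau_{i}:i<\nu\rangle$ be increasing and cofinal in $\Lambda$. Say that a small set $s$ \emph{serves} $i$ if $R_{\tau_{i}}$ is $(\alpha,s)$-symmetric for some $\alpha<\kappa$. A set that serves $i$ also serves every $i'<i$. By Lemma \ref{intersect}, the intersection of two sets that serve $i$ again serves $i$.

Choose $s_{i}$ serving $i$, for each $i<\nu$. For $\delta<\nu$ of cofinality $\mu^{+}$, there is $f(\delta)<\delta$ with
\[
\textstyle s_{\delta}\cap\bigcup_{i<\delta}s_{i}\subseteq\bigcup_{i<f(\delta)}s_{i}.
\]
By Fodor's lemma, $f$ takes a constant value $i_{*}$ on an unbounded set. The set $U=\bigcup_{i<i_{*}}s_{i}$ has size at most $\mu^{+}$. Every $i<\nu$ is served by a subset of $U$, namely $s_{i}\cap s_{\delta}$ for any $\delta>i$ with $f(\delta)=i_{*}$.

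Write $U$ as the union of a non-decreasing $\mu^{+}$-sequence of sets of size at most $\mu$. Each small subset of $U$ is contained in one of these sets. As $\nu>\mu^{+}$ is regular, one of them contains sets serving unboundedly many $i$. It belongs to $V[G]$, so it is covered by a small set $s$. This $s$ serves every $i<\nu$, as required.

\medskip

\noindent\emph{Step 3: the set $C$ is $(\kappa,s)$-symmetric, the length function is in $V[G]$, and $\Lambda$ has cofinality $\nu$ in $V[G]$.}
By Step 2, every $R_{\sigma}$ with $\sigma<\Lambda$ is $(\kappa,s)$-symmetric. By Step 1 and Lemma \ref{unions}, so is $R_{\Lambda}$. The first two claims follow by Lemmas \ref{records}(b) and \ref{basic}(c). The sequence $\langle R_{\sigma}:\sigma<\Lambda\rangle$ is then in $V[G]$, and hence so is $\ell$. This gives the third claim.

\medskip

Fix a $(\kappa,s)$-name $\dot{C}$ for $C$. Fix a small set $u_{0}\subseteq J_{\infty}\setminus s$ of size $\mu$, and an injection $j:\mu\to J$ in $V$ with range $u=s\cup u_{0}$. For $\alpha<\kappa$, let $I_{\alpha}$ be the set of points that have a point name supported in $J_{<\alpha}\cup u$.

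\medskip

\noindent\emph{Step 4: for each $\alpha<\kappa$, there is $b(\alpha)<\Lambda$ such that $|c|<b(\alpha)$ for all $c\in C\cap I_{\alpha}$.}
We may assume $\alpha\geq\rho$. Suppose that there is no such bound. By Step 3, we can choose in $V[G]$ a set of $\nu$ members of $C\cap I_{\alpha}$ whose lengths are cofinal in $\Lambda$. For each of them, choose a point name $\dot{x}$ supported in $J_{<\alpha}\cup u$ and a condition $p\in G$ forcing $\dot{x}\in\dot{C}$. By Lemma \ref{basic}(a), we may take $p$ to be supported in $s\cup\supp(\dot{x})$.

By the chain condition, the chosen pairs are covered by a set $Z\in V$ of size $\nu$. We may assume that every $(\dot{x},p)\in Z$ is supported in $J_{<\alpha}\cup u$ and satisfies $p\Vdash\dot{x}\in\dot{C}$, since these requirements are expressible in $V$. Then $(j,Z)$ is a template of level $\alpha$. The set $X=X_{\alpha}(j,Z)$ contains all the chosen computations, and $X\in\Sec(F)$ by Lemma \ref{lower}(a).

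We claim that $X\subseteq C$. Let $(\dot{x},p)\in Z$ and $\pi\in\Pi_{\alpha}(u)$ with $\pi p\in G$. Let $\pi'$ agree with $\pi$ on $J_{<\alpha}$ and be the identity elsewhere. Then $\pi'\in\Pi_{\kappa}(s)$, and $\pi'$ agrees with $\pi$ on $J_{<\alpha}\cup u$. Hence $\pi p=\pi'p$ forces that $\pi\dot{x}=\pi'\dot{x}$ belongs to $\dot{C}$, which proves the claim. The lengths of the members of $X$ are cofinal in $\Lambda$, contradicting Lemma \ref{records}(c).

\medskip

\noindent\emph{Step 5: a gap.}
In $W$, choose strictly increasing sequences $\langle\alpha_{\xi}:\xi<\mu^{+}\rangle$ in $\kappa$ and $\langle\sigma_{\xi}:\xi<\mu^{+}\rangle$ in $\Lambda$ such that
\[
b(\alpha_{\xi})\leq\sigma_{\xi}\quad\text{and}\quad R_{\sigma_{\xi}}\text{ is $(\alpha_{\xi+1},s)$-symmetric.}
\]
This is possible by Steps 2 and 4, since $\kappa$ and $\Lambda$ have cofinality $\nu>\mu^{+}$. For the same reason, $\beta=\sup_{\xi}\alpha_{\xi}$ is less than $\kappa$ and $\theta=\sup_{\xi}\sigma_{\xi}$ is less than $\Lambda$. By Lemma \ref{unions}, $R_{\theta}$ is $(\beta,s)$-symmetric. By Lemmas \ref{records}(b) and \ref{basic}(c), the set
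\[
D=\{c:|c|=\theta\}
\]
has a $(\beta,s)$-name $\dot{D}$. Since $\theta<\Lambda$, the set $D$ is non-empty. Take a point name $\dot{x}$ and $p\in G$ with $p\Vdash\dot{x}\in\dot{D}$, and let $v$ be the union of their supports.

As $\cf(\beta)=\mu^{+}$, there is $\xi<\mu^{+}$ with $v\cap J_{<\beta}\subseteq J_{<\alpha_{\xi}}$. Each $\beta$-block that meets $v$ is therefore either a subset of $J_{<\alpha_{\xi}}$ or the last block, which contains $u_{0}$. By Lemma \ref{basic}(b), there is $\pi\in\Pi_{\beta}(s)$ with
\[
\pi[v\setminus s]\subseteq J_{<\alpha_{\xi}}\cup u_{0}\quad\text{and}\quad\pi p\in G.
\]
The point $c=(\pi\dot{x})^{G}$ belongs to $I_{\alpha_{\xi}}$, and it belongs to $D$ because $\pi p\Vdash\pi\dot{x}\in\dot{D}$. Step 4 now gives $\theta=|c|<b(\alpha_{\xi})\leq\sigma_{\xi}<\theta$. This contradiction proves the theorem.
\end{proof}

\subsection{Controlling the continuum function}\label{arith}
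It remains to choose $V$ and $\QQ$. We write $\Col(\nu,\lambda)$ for the forcing with partial functions from $\nu$ to $\lambda$ of size less than $\nu$. It is $\nu$-closed and weakly homogeneous.

\begin{proof}[Proof of Theorem \ref{main}]
For (a), apply Theorem \ref{general} with $k=2$ and trivial $\QQ$.

\smallskip

For (b), assume $\GCH$ in $V$. Then \eqref{cardinals} holds with $\mu=\aleph_{k-2}$, $\nu=\aleph_{k}$, $\rho=\aleph_{k+1}$ and $\lambda=\aleph_{k+2}$. In $V[G]$ we have $2^{\mu}=2^{\mu^{+}}=\lambda$, while $\GCH$ holds below $\mu$ and from $\lambda$ on. Let $\QQ$ be $\Col(\nu,\lambda)$ as computed in $V[G]$, where it has size $\lambda$. It preserves the cardinals up to $\nu$ and those above $\lambda$, and it collapses $\lambda$ to $\nu$. In $W$ we thus have $2^{\mu}=2^{\mu^{+}}=\nu$, and counting nice names shows that $\GCH$ holds from $\nu$ on. Theorem \ref{general} applies.

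\smallskip

For (c), force with the following full-support iteration of length $\omega$. With $\mu=\beth_{m}$, stage $2m$ is $\Add(\mu,(2^{\mu^{++}})^{+})$ and stage $2m+1$ is $\Col(\mu^{++},2^{\mu})$, each computed in the model at hand. By induction, after the first $2m$ stages we have $\mu=\aleph_{2m}$ and $\mu^{<\mu}=\mu$. Indeed, stage $2m$ makes $2^{\mu}=2^{\mu^{+}}$, and stage $2m+1$ makes both equal to $\mu^{++}$.

Given $k\geq2$, put $m=k-2$. Let $V$ be the model after the first $2m$ stages, and let $V[G]$ be the next one. Over $V[G]$, the final model is generic for the full-support iteration $\QQ$ of the remaining stages. This forcing is $\mu^{++}$-closed and definable in $V[G]$.

It is also weakly homogeneous, by a standard argument (compare \cite{DF}) that we recall. Identify names that are forced to be equal, and let $p,q\in\QQ$. We build coherent automorphisms $\pi_{i}$ of the first $i$ steps and a condition $r$ with $r\res i\leq\pi_{i}(p\res i),q\res i$. Since the next iterand is definable, $\pi_{i}$ maps names for its elements to names for its elements. Since it is forced to be weakly homogeneous, there are names $\dot{\varphi}$ for an automorphism of it and $r(i)$ for a common extension of $\dot{\varphi}(\pi_{i}(p(i)))$ and $q(i)$. Put $\pi_{i+1}(a,\dot{b})=(\pi_{i}a,\dot{\varphi}(\pi_{i}\dot{b}))$. As the support is full, the $\pi_{i}$ combine into an automorphism $\pi$ of $\QQ$, and $r\leq\pi p,q$.

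Hence Theorem \ref{general} applies to the final model for every $k\geq2$.
\end{proof}

\subsection{Concluding remarks}\label{discuss}
We end with a comment on the choice of cardinals and an open question.

\smallskip

First of all, the proof uses three different sizes. Points have supports of size $\mu$, so the gap in Step 5 is found at cofinality $\mu^{+}$. To keep this gap below $\Lambda$, we took $\kappa$ of cofinality $\mu^{++}$. Finally, Step 4 needs all sets described by templates of size $\mu^{++}$ to be in the section, which accounts for $\rho=2^{\mu^{++}}$. Collapsing the continuum to $\aleph_{2}$ afterwards, in the case $k=2$, does no harm by Lemma \ref{approx}. Collapsing it to $\aleph_{1}$ would change the cofinality of $\kappa$, and Steps 2 and 5 would break down, as Sacks' theorem leads one to expect.

\smallskip

Secondly, our functional $H$ is defined from the generic schedule $S$. We do not know whether $\ZFC$ has a model in which Kleene's quantifier $\exists^{4}$ is itself a counterexample to $\EPO_{2}$.

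\end{document}
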